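# Choosability from a Bounded Palette: A Question of Král' and Sgall

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph is *$(k,\ell)$-choosable* if it can be properly coloured from every assignment of lists of size $k$ drawn from a palette of $\ell$ colours. Král' and Sgall showed that, for $k\ge3$, no value of $\ell$ makes this property imply $k$-choosability. They asked whether some $\ell=\ell(k)$ makes it imply $(k+1)$-choosability.

We show that the answer is no for every $k\ge10^5$. We also prove that the loss is at least linear: there is an $\varepsilon>0$ such that, for all large $k$ and all $\ell\ge k$, some $(k,\ell)$-choosable graph has choice number greater than $(1+\varepsilon)k$. The main step extends the method behind the proof of Ohba's Conjecture from one nearly complete graph to an arbitrarily long chain of them.

## 1 Introduction

> *If you cannot solve the proposed problem, try to solve first some related problem.*
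> — George Pólya, *How to Solve It*

An ordinary colouring problem comes with a fixed supply of colours. A choosability problem, as introduced by Vizing [13] and by Erdős, Rubin and Taylor [3], fixes only the size of each list. The lists together may contain any number of colours, and it is natural to wonder how many are really needed to make a graph hard to colour.

One answer is the Colour Matching Lemma of Kierstead [5] and of Reed and Sudakov [12], which plays a central part in Noel's thesis [8]. It implies that a graph which is not $k$-choosable has a bad list assignment with fewer colours than vertices. Král' and Sgall [7] proved that, for $k\ge3$, no bound depending only on $k$ is possible. This leaves the hope that a bounded palette determines the choice number almost exactly.

**The Král'–Sgall Question** ([7]; see also [1]). *Is it true that for every $k$ there is an $\ell$ such that every $(k,\ell)$-choosable graph is $(k+1)$-choosable?*

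We answer this question in the negative. Our proof uses an idea from a rather different problem. Ohba [11] conjectured, and Noel, Reed and Wu [9] proved, that every graph $G$ with at most $2\chi(G)+1$ vertices satisfies $\mathrm{ch}(G)=\chi(G)$. The approach developed in [8] is to contract stable sets whose lists have much in common, and to leave the remaining vertices to Hall's Theorem. We use it to build graphs of large chromatic number whose choice number drops sharply when any one of many disjoint cliques is deleted. With a bounded palette, the pigeonhole principle will in effect delete one of these cliques for us.

In Section 2 we describe earlier work and state our results. Section 3 contains the proof, and Section 4 lists some open problems.

### 1.1 Additional Remarks

Several ingredients have earlier sources.

- Joining a graph to a large clique in order to make its choice number equal its chromatic number is due to Ohba [11]. The combination of contraction with Hall's Theorem is developed in [6], [9], [10] and [8, Chapters 4 and 6].
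- The argument about rows and columns in Section 3.1 is, for complete bipartite patterns, the one used by Weilacher [14] in descriptive combinatorics. We adapt it to sparse expanding patterns.
- Attaching many copies of a graph to one stable set, and applying the pigeonhole principle to that set, is in the spirit of Descartes' construction [2]. The idea that a small palette forces a useful coincidence of colours also underlies the examples of [7].

The new step is Lemma 2, in which cliques of bounded size control the choice number of a graph of unbounded order.

## 2 Background

### 2.1 Definitions and Basic Properties

Given lists $L(v)$ for the vertices of a graph $G$, a proper colouring is *acceptable* if it gives each vertex a colour from its list. For $S\subseteq V(G)$ we write $L(S):=\bigcup_{v\in S}L(v)$, and we call $L(V(G))$ the *palette*. The graph is *$k$-choosable* if an acceptable colouring exists whenever all lists have size at least $k$. The least such $k$ is the *choice number* $\mathrm{ch}(G)$.

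**Definition 2.1.** A graph is *$(k,\ell)$-choosable* if it has an acceptable colouring whenever all lists have size at least $k$ and the palette has size at most $\ell$.

Very small palettes say nothing about the choice number. If the palette has $2k-2$ colours, then every list of size $k$ meets both halves of it. Thus every bipartite graph is $(k,2k-2)$-choosable, although bipartite graphs have unbounded choice number [3].

Apart from standard probabilistic estimates, the only outside result that our proof needs is the following.

**Hall's Theorem** ([4]). *A clique $Q$ has an acceptable colouring for $L$ if and only if $|L(S)|\ge|S|$ for every $S\subseteq Q$.*

### 2.2 Partial Results

The situation changes once the palette has $2k-1$ colours.

**Theorem 2.2** (Král' and Sgall [7]). *Every $(k,2k-1)$-choosable graph has choice number $O(2^{4k}k\ln k)$.*

For $\ell\ge2k-1$ we may therefore define $C(k,\ell)$ to be the largest choice number of a $(k,\ell)$-choosable graph. This integer does not increase with $\ell$, so it is eventually constant. We denote its final value by $C(k)$.

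**Theorem 2.3** (Král' and Sgall [7]). *For $\ell\ge k\ge3$, there is a graph which is $(k,\ell)$-choosable but not $(k,\ell+1)$-choosable.*

Hence $C(k)\ge k+1$ for $k\ge3$, and the Král'–Sgall Question asks whether equality holds.

Bonamy and Kang [1] proved that $C(k,2k-1)=\Omega(4^k/\sqrt k)$, and that $C(k,\ell)$ is superpolynomial in $k$ when $\ell=o(k^2/\ln k)$. They also improved the upper bound for $\ell\ge2.75k$, though it remains exponential in $k$. Their lower bounds rely on the palette being small. To our knowledge, no lower bound on $C(k)$ better than $k+1$ was known. We prove the following.

**Theorem 2.4.** *For all $\ell\ge k\ge10^5$, there is a $(k,\ell)$-choosable graph which is not $(k+1)$-choosable.*

**Theorem 2.5.** *There is a $k_0$ such that, for all $\ell\ge k\ge k_0$, some $(k,\ell)$-choosable graph $G$ satisfies*
$$\mathrm{ch}(G)>(1+10^{-11})k.$$

In particular, $C(k)-k=\Omega(k)$. We have not tried to optimize the constants.

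## 3 The Proof

Both theorems follow from three lemmas. We begin with the definitions needed to state them.

**Definition 3.1.** A *pattern* of order $j$, where $j$ is a positive multiple of $4$, is a simple bipartite graph $F$ with $j$ vertices on each side. The vertices on one side are *rows* and those on the other side are *columns*. The edges are *cells*, so each cell lies in one row and one column.

**Definition 3.2.** For a pattern $F$ and $N\ge2$, the graph $A(F,N)$ consists of disjoint *layers* $X_1,\dots,X_N$, each a copy of the set of cells. Its edges are as follows.

- Two vertices in the same layer or in consecutive layers are adjacent if they share neither a row nor a column.
- In addition, two vertices of $X_1$ are adjacent if they lie in different rows.
- In addition, two vertices of $X_N$ are adjacent if they lie in different columns.

We say that $F$ has *barrier* $\beta$ if, for every $N\ge2$, every proper colouring of $A(F,N)$ uses more than $\beta$ colours on some two consecutive layers.

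Without its last layer, $A(F,N)$ has a $j$-colouring by rows. Without its first layer, it has a $j$-colouring by columns. The barrier measures the cost of passing from one to the other.

**Lemma 1.** *The pattern $K_{4,4}$ has barrier $6$. For every sufficiently large multiple $j$ of $4$, there is a pattern of order $j$ with maximum degree at most $2000$ and barrier $3j/2$.*

A barrier concerns ordinary colourings. The next lemma turns it into a statement about lists.

**Definition 3.3.** An *$(m,w,g)$-chain of length $M$* is a graph $B$ with disjoint sets $Q_1,\dots,Q_M\subseteq V(B)$ such that

- **(C1)** $\chi(B)>m+g$;
- **(C2)** $B-Q_t$ is $m$-choosable for every $t$;
- **(C3)** every vertex of $Q_1\cup\dots\cup Q_M$ has degree at most $m+w-2$.

**Lemma 2.** *Let $F$ be a pattern of order $j$ with maximum degree at most $d$ and barrier $5j/4+g$, where $d$ and $g$ are positive integers. Let $w:=10dj$. For every integer $m\ge128dw$, there are $(m,w,g)$-chains of every length.*

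It is essential that $m$ does not depend on the length, since the length will be chosen in terms of the palette.

**Lemma 3.** *If there are $(m,w,g)$-chains of every length, then for every $\ell$ there is an $(m+w,\ell)$-choosable graph which is not $(m+w+g)$-choosable.*

*Proof of Theorem 2.4.* Take $F=K_{4,4}$. By Lemma 1, we may apply Lemma 2 with $j=d=4$, $g=1$ and $w=160$. The integer $m:=k-160$ exceeds $128dw=81920$. Now apply Lemma 3. ∎

*Proof of Theorem 2.5.* Let $k$ be large, and put
$$g:=\left\lfloor\frac{k}{3\cdot10^{10}}\right\rfloor,\qquad j:=4g,\qquad d:=2000.$$
Lemma 1 gives a pattern with barrier $3j/2=5j/4+g$. With $w:=10dj$ we have $(128d+1)w<2.1\cdot10^{10}g\le k$. So Lemma 2 applies with $m:=k-w$. Lemma 3 then gives a $(k,\ell)$-choosable graph with choice number greater than $k+g\ge(1+10^{-11})k$. ∎

We prove Lemma 1 in Section 3.1. In Section 3.2 we use Hall's Theorem to replace the lists of a large clique by a single set of colours. The chain is constructed in Section 3.3 and coloured in Section 3.4, which completes the proof of Lemma 2. Lemma 3 is proved in Section 3.5.

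### 3.1 Rows Against Columns

Fix a proper colouring of $A(F,N)$. A colour is *horizontal* in a layer if it appears on two vertices of that layer in a common row. It is *vertical* if it appears on two vertices of that layer in a common column.

Two vertices of a layer which have the same colour must share a row or a column. Pairwise intersecting edges of a bipartite graph have a common endpoint. Therefore, within a layer, a horizontal colour is confined to one row and a vertical colour is confined to one column.

**Proposition 3.4.** *Suppose that, in every proper colouring of every $A(F,N)$, each layer which receives at most $\beta$ colours has more than $\beta/2$ horizontal colours or more than $\beta/2$ vertical colours. Then $F$ has barrier $\beta$.*

*Proof.* Suppose that some proper colouring uses at most $\beta$ colours on every two consecutive layers. The extra edges in $X_1$ exclude vertical colours, so $X_1$ has more than $\beta/2$ horizontal colours. The extra edges in $X_N$ exclude horizontal colours. Hence there is a $t<N$ such that $X_t$ has more than $\beta/2$ horizontal colours and $X_{t+1}$ does not. By hypothesis, $X_{t+1}$ has more than $\beta/2$ vertical colours.

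We claim that no colour is both horizontal in $X_t$ and vertical in $X_{t+1}$. Such a colour would appear on two vertices of $X_t$ in some row $r$, and on two vertices of $X_{t+1}$ in some column $c$. One of the first two lies outside column $c$, and one of the last two lies outside row $r$. These two vertices are adjacent, which proves the claim.

Thus $X_t\cup X_{t+1}$ receives more than $\beta$ colours, a contradiction. ∎

**Proposition 3.5.** *For every sufficiently large multiple $j$ of $4$, there is a pattern of order $j$ and maximum degree at most $2000$ in which any $j/4$ rows and any $j/4$ columns span at least $2j$ cells.*

*Proof.* Include each of the $j^2$ possible cells independently with probability $400/j$. A given choice of $j/4$ rows and $j/4$ columns spans $25j$ cells in expectation. By the Chernoff bound, it spans at most $12j$ cells with probability at most $e^{-25j/8}$. There are at most $4^j$ choices, so with probability $1-o(1)$ every choice spans more than $12j$ cells.

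Given that a cell is present, the probability that its row or its column contains at least $2000$ other cells is at most
$$2\binom{j}{2000}\left(\frac{400}{j}\right)^{2000}\le2\left(\frac e5\right)^{2000}<10^{-4}.$$
So the expected number of such cells is less than $j/10$. By Markov's inequality, there are at most $j$ of them with probability at least $9/10$. Fix an outcome with both properties and delete these cells. ∎

*Proof of Lemma 1.* In each case we check the hypothesis of Proposition 3.4.

Let $F=K_{4,4}$, and consider a layer with at most three horizontal and at most three vertical colours. Some row contains no horizontal colour, and some column contains no vertical colour. The seven vertices in this row and this column receive distinct colours. So the layer receives more than $6$ colours.

Now let $F$ be the pattern from Proposition 3.5, and consider a layer with at most $3j/4$ horizontal and at most $3j/4$ vertical colours. At least $j/4$ rows contain no horizontal colour, and at least $j/4$ columns contain no vertical colour. These rows and columns span at least $2j$ vertices of the layer, and those vertices receive distinct colours. So the layer receives more than $3j/2$ colours. ∎

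### 3.2 The Pot of a Clique

Suppose that a large clique is to be coloured after its few outside neighbours. If all of its lists are equal, then we only need to limit how many colours of that list the neighbours use. The next proposition shows that arbitrary lists can be handled in nearly the same way.

**Proposition 3.6.** *Let $Q$ be a clique on $s\ge2w$ vertices, with lists of size $m\ge s$. There is a set $D$ of at most $s+w$ colours with the following property. For every set $W$ of colours satisfying*
$$|W|\le w\qquad\text{and}\qquad|W\cap D|\le m-s,$$
*the clique has an acceptable colouring which uses no colour of $W$.*

*Proof.* Call a non-empty set $S\subseteq Q$ *crowded* if $|L(S)|<|S|+w$. A crowded set satisfies $|S|>m-w\ge s/2$, so any two crowded sets intersect.

If there is no crowded set, let $D:=\emptyset$. Otherwise, choose a crowded set $S_0$ and let $D:=L(S_0)$. In either case $|D|\le s+w$.

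Let $W$ be as in the statement, and let $S\subseteq Q$ be non-empty. If $S$ is not crowded, then $|L(S)\setminus W|\ge|S|$ because $|W|\le w$. If $S$ is crowded, choose $v\in S\cap S_0$. Since $L(v)\subseteq D$, we have
$$|L(S)\setminus W|\ge|L(v)\setminus W|\ge m-(m-s)\ge|S|.$$
The result follows from Hall's Theorem. ∎

We call such a set $D$ a *pot* for $Q$.

### 3.3 A Chain of Near-Cliques

Let $F,j,d,g,w,m$ be as in Lemma 2. Fix a length $M\ge1$ and put $N:=M+1$. Define
$$z:=4dj,\qquad b:=2z+\frac{5j}{4},\qquad s:=m-b.$$
Since $b\le w$ and $m\ge128w$, we have $s\ge2w$.

Joining all of $A(F,N)$ to one clique, as Ohba's construction suggests, would call for a clique that grows with $N$. Instead, we give each pair of consecutive layers its own clique. We also let neighbouring cliques overlap slightly.

**Definition 3.7.** Add to $A(F,N)$ disjoint sets $Z_1,\dots,Z_N$ of size $z$ and $Q_1,\dots,Q_M$ of size $s$. For $1\le t\le M$, define the *window*
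$$P_t:=X_t\cup Z_t\cup X_{t+1}\cup Z_{t+1}.$$
For each such $t$, join every vertex of $Q_t\cup Z_t\cup Z_{t+1}$ to every other vertex of $Q_t\cup P_t$. Call the resulting graph $B$. Its *core* is $H:=B-(Q_1\cup\dots\cup Q_M)$, and *level $t$* of the core is $X_t\cup Z_t$.

**Observation 3.8.** Each level has at most $5dj=w/2$ vertices, so each window has at most $w$. Every edge of $H$ lies within a level or joins consecutive levels.

**Proposition 3.9.** *The graph $B$ satisfies (C1) and (C3).*

*Proof.* Every proper colouring of $B$ uses more than $5j/4+g$ colours on some $X_t\cup X_{t+1}$. This set is completely joined to the clique $Q_t\cup Z_t\cup Z_{t+1}$. Hence
$$\chi(B)>s+2z+\frac{5j}{4}+g=m+g.$$
A vertex of $Q_t$ has degree at most $s-1+w$, which is at most $m+w-2$. ∎

It remains to prove (C2). Fix $t_0\in\{1,\dots,M\}$ and an assignment $L$ of lists of size $m$ to $B-Q_{t_0}$. For each $t\in\{1,\dots,M\}\setminus\{t_0\}$, let $D_t$ be a pot for $Q_t$. For convenience, set $D_0=D_{t_0}=D_N=\emptyset$. The following statement is proved in the next section.

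**Proposition 3.10.** *The core has an acceptable colouring $\varphi$ such that $|\varphi(P_t)\cap D_t|\le b$ for all $t\in\{1,\dots,M\}$.*

*Proof of Lemma 2, assuming Proposition 3.10.* Colour the core with $\varphi$. The neighbours of $Q_t$ outside $Q_t$ are exactly the vertices of $P_t$, and $b=m-s$. So Proposition 3.6, with $W=\varphi(P_t)$, extends $\varphi$ to each $Q_t$ with $t\ne t_0$. There are no edges between different sets $Q_t$, so these extensions are compatible. This proves (C2), and Proposition 3.9 gives (C1) and (C3). ∎

### 3.4 The Contraction Procedure

We now prove Proposition 3.10. The overlaps $Z_t$ give us a dichotomy. Where two consecutive pots differ substantially, many vertices of the overlap can avoid one of them, and that window has colours to spare. Where consecutive pots are close, we can find common colours for short pieces of rows or columns, and we contract those pieces.

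The procedure has three phases. The first two shorten some lists, and the third performs the contractions. Throughout, $L$ denotes the original lists. We associate level $t$ with the two indices $t-1$ and $t$.

**Phase 1.** Declare the indices $0$, $t_0$ and $N$ to be *rich*. Then consider each $t\in\{1,\dots,N\}$ for which
$$|D_{t-1}\cap D_t|<m-6w.$$
Every vertex of $Z_t$ has more than $3w$ colours outside $D_{t-1}$ or more than $3w$ colours outside $D_t$. Choose $u\in\{t-1,t\}$ such that at least $z/2$ vertices of $Z_t$ have more than $3w$ colours outside $D_u$. Remove $D_u$ from the lists of these vertices, and declare $u$ rich.

When all such $t$ have been treated, call the remaining indices *poor*.

If $t-1$ and $t$ are both poor, then $|D_{t-1}\cap D_t|\ge m-6w$. Every pot has size at most $m+w$, so
$$|D_t\setminus D_{t-1}|\le7w\qquad\text{whenever $t-1$ and $t$ are poor.}\tag{3.1}$$

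**Phase 2.** For $v\in X_t$, let $U(v)$ be the union of the pots $D_u$ over the poor indices $u\in\{t-1,t\}$. If $|L(v)\setminus U(v)|>3w$, call $v$ *loose* and remove $U(v)$ from its list. Otherwise, call $v$ *tied*.

A *run* is a maximal interval $\{p,\dots,q\}$ of poor indices. We say that it *covers* the levels $p,\dots,q+1$. Different runs cover different levels. If $v\in X_t$ is tied, then $U(v)\neq\emptyset$, so at least one of $t-1$ and $t$ is poor. Thus each tied vertex lies in a level covered by exactly one run, and every pot contributing to $U(v)$ belongs to that run.

Since $t_0$ is rich, every run has $q<t_0$ or $p>t_0$. In the first case it does not cover level $N$, and we define its *lines* to be the rows. In the second case it does not cover level $1$, and we define its lines to be the columns. In both cases, the vertices on one line in the covered layers form a stable set.

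**Phase 3.** Treat each run separately, numbering its lines $1,\dots,j$. For line $i$, divide the covered levels into intervals by cutting between levels $t$ and $t+1$ whenever $t\equiv i\pmod4$. The tied vertices on line $i$ within one such interval, if there are any, form a *bundle*. Contract each bundle to a single vertex, whose list is the intersection of the lists of its members.

A bundle is a stable set of at most $4d$ vertices, lying in at most four consecutive levels.

**Claim 3.11.** *The list of each contracted bundle has more than $3w$ colours.*

*Proof.* Suppose that the bundle lies in levels $t,\dots,t'$, where $t'\le t+3$. Let $D^*$ be the union of the pots whose indices belong both to its run and to $\{t-1,\dots,t'\}$. These indices are consecutive and poor, and there are at most five of them. By (3.1),
$$|D^*|\le(m+w)+4\cdot7w=m+29w.$$

Every member $v$ of the bundle is tied and satisfies $U(v)\subseteq D^*$. Therefore $L(v)$ contains at least $m-3w$ colours of $D^*$ and omits at most $32w$ of them. The number of colours common to all members is at least
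$$(m-3w)-(4d-1)\cdot32w=m-128dw+29w>3w.\qquad∎$$

*Proof of Proposition 3.10.* After the three phases, every list has more than $3w$ colours. Each vertex of the contracted graph occupies at most four consecutive levels, so its neighbours come from at most six levels. By Observation 3.8, its degree is at most $3w$.

We can therefore colour the contracted graph greedily from its lists. Giving each member of a bundle the colour of that bundle yields an acceptable colouring $\varphi$ of $H$.

Let $t\in\{1,\dots,M\}$. If $t=t_0$, then $D_t=\emptyset$ and the required inequality holds. Otherwise there are two cases.

*Case 1: $t$ is rich.* By Phase 1, at least $z/2=2dj$ vertices of $P_t$ receive colours outside $D_t$. Hence
$$|\varphi(P_t)\cap D_t|\le w-2dj=2z\le b.$$

*Case 2: $t$ is poor.* The vertices of $Z_t\cup Z_{t+1}$ use $2z$ colours. By Phase 2, the loose vertices of $X_t\cup X_{t+1}$ use no colour of $D_t$.

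The tied vertices of $X_t\cup X_{t+1}$ lie in bundles of the run containing $t$. Line $i$ contributes at most two of these bundles if $i\equiv t\pmod4$, and at most one otherwise. So the tied vertices use at most $j+j/4$ colours. Hence
$$|\varphi(P_t)\cap D_t|\le2z+\frac{5j}{4}=b.$$

This proves Proposition 3.10, and with it Lemma 2. ∎

### 3.5 Forcing a Coincidence

Finally, we attach chains to a large stable set. With an unrestricted palette, the vertices of this set can be forced to take distinct colours. With a bounded palette, many of them must agree.

*Proof of Lemma 3.* Put $k:=m+w$ and $K:=m+w+g$. Let $Y$ be a stable set of $w\ell$ vertices, and let $T_1,\dots,T_M$ be all of its subsets of size $w$. Let $B$ be an $(m,w,g)$-chain of length $M$.

Fix pairwise disjoint sets $\Lambda_y$ of $K$ colours, one for each $y\in Y$. For every function $\psi$ on $Y$ with $\psi(y)\in\Lambda_y$ for all $y$, take a separate copy $B_\psi$ of $B$. In each copy,

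- join every vertex of $Q_t$ to every vertex of $T_t$, for $1\le t\le M$;
- join every remaining vertex to every vertex of $T_1$.

Let $G$ be the resulting graph. Every vertex outside $Y$ has exactly $w$ neighbours in $Y$.

We first show that $G$ is not $K$-choosable. Let $\Gamma$ be a set of $m+g$ colours disjoint from all the sets $\Lambda_y$. Give each $y\in Y$ the list $\Lambda_y$, and give each $v\in V(B_\psi)$ the list
$$\Gamma\cup\psi\bigl(N_G(v)\cap Y\bigr).$$
Each $\psi$ is injective, so all lists have size $K$. An acceptable colouring would agree on $Y$ with some $\psi$. It would then colour $B_\psi$ properly using only $\Gamma$, contrary to (C1).

Next we show that $G$ is $(k,\ell)$-choosable. Consider lists of size at least $k$ from a palette of at most $\ell$ colours. Colour $Y$ arbitrarily from its lists. Since $|Y|=w\ell$, some $T_t$ is monochromatic.

From the list of each vertex outside $Y$, remove the colours of its neighbours in $Y$. Every such vertex keeps at least $k-w=m$ colours. In each copy of $B$, the vertices of $Q_t$ keep at least $k-1=m+w-1$ colours. We can therefore colour $B-Q_t$ by (C2), and then colour $Q_t$ greedily by (C3). Doing this in every copy gives an acceptable colouring of $G$. ∎

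This completes the proofs of Theorems 2.4 and 2.5.

## 4 Conclusion

No palette whose size depends only on $k$ determines the choice number to within one, or even to within a factor $1+o(1)$. For large $k$, Theorems 2.2 and 2.5 give
$$(1+10^{-11})k<C(k)\le2^{O(k)}.$$
We close with three problems which our argument leaves open.

**Question 4.1.** *Is $C(k)=O(k)$?*

The construction in Section 3.5 cannot by itself give a ratio larger than $2$. It requires $g<w<k$, because (C2) and (C3) make $B$ colourable with $m+w-1$ colours.

**Question 4.2.** *Is $C(k)$ bounded by a polynomial in $k$?*

By the lower bounds of Bonamy and Kang [1], any palette witnessing such a bound must have nearly quadratic size or more.

**Problem 4.3.** *Determine the least $k$ for which $C(k)>k+1$. In particular, is there an $\ell$ such that every $(3,\ell)$-choosable graph is $4$-choosable?*
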